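\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\YYY}{{\mathcal Y}}
\newcommand{\ep}{\varepsilon}

\title{Mori conic bundles with a reduced log canonical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f\colon X\to Z$ be a conic bundle germ with canonical
singularities and any central fiber, and let $S$ be the reduced
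preimage of a curve. If $K_X+S$ is log canonical, then it is $1$- or
$2$-complementary, unless its index at a single point prevents this.
For terminal $X$ the minimal indices of complements are exactly
$1,2,3,4$. We also give a version in every dimension and classify the
purely log terminal Cartier boundaries.
\end{abstract}
\maketitle

\section*{Introduction}
A Mori conic bundle is a contraction $f\colon X\to Z$ of a terminal
threefold with one-dimensional fibers and ample $-K_X$. We consider its
germ along $C=f^{-1}(o)_{\red}$. Let $R\ni o$ be a curve on $Z$ and put
$S=f^{-1}(R)_{\red}$. Prokhorov \cite[Theorem 2.11]{P1} proved that
$K_X+S$ is $1$- or $2$-complementary if it is plt and $C$ is
irreducible, and he partly classified such pairs. In \cite{P2} he
allowed $C$ to be reducible when $R$ is Cartier and $K_X+S$ is dlt.
There he found a $1$-complement and gave examples with up to three
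non-Gorenstein points. Mori and Prokhorov \cite{MP1}, \cite{MP2} then
classified all Mori conic bundles over a singular base.

Here we allow any central fiber, canonical singularities and log
canonical boundaries. Our main result (Theorem~\ref{main}) says that
$K_X+S$ is still $1$- or $2$-complementary, with one exception: a point
of $X$ may be a log canonical center at which $K_X+S$ has index $3$,
$4$ or $6$. In that case this index is the minimal index of a
complement. The values taken by the minimal index in dimension three
are exactly the following (see Theorem~\ref{terminal} and the examples
after it).
$$
\begin{array}{l|l|l|l}
X&K_X+S&C&\text{minimal indices}\\ \hline
\text{canonical}&\text{plt}&\text{arbitrary}&1,2\\
\text{terminal}&\text{lc}&\text{irreducible}&1,2,4\\
\text{terminal}&\text{lc}&\text{arbitrary}&1,2,3,4\\
\text{canonical}&\text{lc}&\text{arbitrary}&1,2,3,4,6
\end{array}
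$$
The list $1,2,3,4,6$ is familiar from \cite{Sh} and \cite{FFMP}; the
point is to decide when the last three values are needed.
Theorem~\ref{main} holds in every dimension $d$ if $R$ consists of at
least $d-2$ prime $\QQ$-Cartier divisors. With only one component there
is no bound independent of $d$, even for terminal $X$, smooth $Z$ and
plt $K_X+S$ (Example~\ref{unbounded}).

Sect.~1 deals with surfaces. Besides the complements needed later, it
contains a classification of the plt Cartier boundaries
(Theorem~\ref{class}). Those which are not Du Val are deformations of
toric surfaces, and these toric surfaces are generated from
$\PP^1\times\CC$ by two explicit operations. For results of this kind on
projective surfaces see \cite{HP}, \cite{KNP}, \cite{UZ}, \cite{Z},
\cite{Orb}. In Sect.~2 we pass to higher dimensions.

\subsection*{Notation}
The ground field is $\CC$. Contractions are projective and are regarded
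as analytic germs along the central fiber. Ample means relatively ample.
For a reduced divisor $D$, an {\it $n$-complement} of $K_V+D$ is a
section $\sigma$ of $\omega_V(D)^{[-n]}$ such that
$K_V+D+\frac1n\operatorname{div}\sigma$ is lc (slc, if $V$ is not
normal). If $V\to V/G$ is \'etale in codimension one, then complements
on $V/G$ are the same as $G$-invariant complements on $V$. We freely use
Kawamata--Viehweg vanishing, the Koll\'ar--Shokurov connectedness
theorem, and adjunction and its inversion \cite[Ch.~4]{Ko}, \cite{Kk},
\cite{Fu}.

\section{Two-dimensional semi-log canonical contractions}

\subsection{Notation}
\label{not1}
Let $g\colon Y\to\Gamma\ni o$ be an open projective morphism with
connected fibers from an slc surface onto a reduced curve germ, with
$-K_Y$ ample. Put $C=g^{-1}(o)_{\red}$. For a point $P\in Y$ of index
$m$, let $Y^\sharp$ be the index one cover, so that
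$(Y,P)=Y^\sharp/\ZZ_m$. We assume that at every point
\begin{enumerate}
\item[$(*)$] $Y^\sharp$ has an equivariant deformation with fibers
arbitrarily close to the central one on which $\ZZ_m$ acts freely.
\end{enumerate}
By \cite[4.21]{KSB}, $Y^\sharp$ is smooth, Du Val, a normal crossing, a
pinch point, simple elliptic, a cusp or a degenerate cusp. The point $P$
is a log canonical center exactly in the last three cases.

A quotient singularity has a $\QQ$-Gorenstein smoothing if and only if
it is of {\it class $T$}, that is, Du Val or $\frac1{dn^2}(1,dna-1)$ with
$0<a<n$ coprime \cite[\S3]{KSB}. If all singularities of $Y$ are of
class $T$, we take $\Gamma$ smooth and call $Y$ a {\it $T$-conic bundle}
\cite{P2}.

\begin{lemma}[cf. \cite{KSB}, \cite{H}]
\label{local}
Suppose that $m>1$ and $P$ is not a log canonical center. Then either
$P$ is of class $T$, or $Y^\sharp$ is a normal crossing and $\ZZ_m$
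preserves both its branches.
\end{lemma}
\begin{proof}
Embed $Y^\sharp=\{\phi=0\}\subset\CC^3$ equivariantly. The deformation
in $(*)$ is given by functions $\phi_t$ with the same character as
$\phi$. This character is trivial, for otherwise $\phi_t(0)=0$. If a
non-trivial element of $\ZZ_m$ had a fixed subspace $L\ne0$, then
$\phi|_L$ would have an isolated zero, which would persist in
$\phi_t|_L$. So the action on $\CC^3\setminus\{0\}$ is free.

If $P$ is klt, then $\{\phi=t\}/\ZZ_m$ is a $\QQ$-Gorenstein smoothing.
For a pinch point the quadratic part of $\phi$ is an invariant square.
Then $m=2$ and the action is by $-1$, so $\phi$ has no cubic terms, which
is absurd. For a normal crossing the quadratic part is an invariant
product $\ell_1\ell_2$. If a generator $\gamma$ exchanged the branches,
then $\ell_1+\gamma\ell_1$ would be a non-zero invariant linear form.
\end{proof}

The next lemma is a standard use of vanishing. We need it in all
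dimensions.

\begin{lemma}
\label{point}
Let $V$ be the total space of a contraction germ. Assume that $V$ is
klt, $D$ is reduced, $K_V+D$ is lc and anti-ample, and a finite group
$G$ acts on these data. Then at most one point $P$ of the central fiber
is a log canonical center of $(V,D)$. If $\omega_V(D)^{[n]}$ has an
invariant generator at such a point, then $K_V+D$ has an invariant
$n$-complement.
\end{lemma}
\begin{proof}
Let $H$ be a general sufficiently ample divisor through all such points.
Put $\Delta=(1-\ep)D+\delta H$, where $0<\ep\ll\delta\ll1$. Then
$K_V+\Delta$ is anti-ample and its non-klt locus consists of these
points. Connectedness gives the first claim.

Put $L=-n(K_V+D)$ and let $\pi\colon\widetilde V\to V$ be a log
resolution. The subsheaf
$$
\pi_*\OOO\bigl(K_{\widetilde V}+\lceil\pi^*(L-K_V-\Delta)\rceil\bigr)
\subset\OOO_V(L)
$$
has no $H^1$, and the quotient is non-zero and supported at $P$. So $L$
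has a section which does not vanish at $P$. By averaging we make it
invariant. Let $B$ be its divisor. If $K_V+D+\frac1nB$ is not lc, then
neither is $K_V+D+\frac cnB$ for some $c<1$. For small $\ep$ and $\delta$
the divisor $K_V+\Delta+\frac cnB$ is anti-ample, and its non-klt locus
is the union of $P$ and a non-empty subset of $B$. This contradicts
connectedness.
\end{proof}

\subsection{Dual graphs}
\label{graphs}
Let $Y$ be normal and let $\widetilde Y$ be its minimal resolution. We
write $\alpha(E)$ for the log discrepancy of an exceptional curve, and
$[b_1,\dots,b_r]$ for a chain of curves with self-intersections $-b_i$.
The central fiber of $\widetilde Y$ is a tree of smooth rational curves
with normal crossings. Every proper subset of its components is negative
definite, and a $(-1)$-curve has at most two neighbors. These facts
remain true after contracting $(-1)$-curves.

The resolution of $\frac1{dn^2}(1,dna-1)$ is called a {\it $T$-chain}.
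Its log discrepancies satisfy $0<\alpha_i<1$ and
$$
\alpha_{i-1}+\alpha_{i+1}=b_i\alpha_i,\qquad
\alpha_1=a/n,\qquad \alpha_r=1-a/n,
$$
where $\alpha_0=\alpha_{r+1}=1$ (see \cite[\S3]{P2}). In particular, the
sequence $\alpha_i$ is convex and $b_i\alpha_i\le2$.

\begin{lemma}
\label{chain}
In a $T$-chain the following hold.
\begin{enumerate}
\item[(i)] If $1<i<r$, then $(b_i-1)\alpha_i\le1$.
\item[(ii)] If $\alpha_i>1/2$, then $b_i=2$.
\item[(iii)] If $b_1=\dots=b_s=2<b_{s+1}$, then $1-\alpha_1\ge1/(s+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha_i$ is not the minimum, then one of its neighbors is smaller,
so $(b_i-1)\alpha_i<1$. As the minimum is at most $1/2$, this gives (ii).
If $\alpha_i$ is the minimum and $1<i<r$, then
$b_i\alpha_i\le\alpha_1+\alpha_r=1$. This proves (i).

For (iii) put $\ep=1-\alpha_1$, so that $\alpha_j=1-j\ep$ for $j\le s+1$.
We need $\alpha_{s+1}\le\ep$. If $\alpha_{s+2}\le\alpha_{s+1}$, this
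follows from
$3\alpha_{s+1}\le\alpha_s+\alpha_{s+2}\le2\alpha_{s+1}+\ep$. Otherwise
$\alpha_{s+1}$ is the minimum, so it is at most $\alpha_r=\ep$.
\end{proof}

A {\it bridge} is a $(-1)$-curve which joins exceptional curves over two
non-Du Val points. A {\it tail} is a chain $[1,2,\dots,2]$, possibly
just $[1]$, whose $(-1)$-curve meets an exceptional curve over a non-Du
Val point, and which meets nothing else in the fiber.

\begin{lemma}
\label{bridge}
Let $Y$ be normal and not Du Val.
\begin{enumerate}
\item[(i)] The central fiber of $\widetilde Y$ consists of the curves over
non-Du Val points, bridges and tails.
\item[(ii)] Let a bridge join $E$ and $E'$, where
$\alpha(E)\le\alpha(E')$. Then $\alpha(E')>1/2$. If $E'$ lies in a
$T$-chain, then this chain starts at $E'$ with exactly $s\ge1$
$(-2)$-curves, and
$$
\alpha(E)>1/(s+2),\qquad -E^2\ge s+2.
$$
Contracting the bridge and these $s$ curves raises $E^2$ by $s+1$ and
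keeps the number of neighbors of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The proper transform of a component of $C$ is $K$-negative, so it is a
$(-1)$-curve. There is no subchain $[1,2,\dots,2,1]$ or $[1,1]$, because
it would be the whole fiber. Hence each Du Val configuration meets
exactly one $(-1)$-curve. Since the fiber is connected, each $(-1)$-curve
meets a curve over a non-Du Val point. A Du Val configuration is a chain
attached at its end, since otherwise successive contractions would
produce a $(-1)$-curve with three neighbors. This proves (i).

The degree of $-K_Y$ on the image of the bridge is
$\alpha(E)+\alpha(E')-1>0$, so $\alpha(E')>1/2$. By
Lemma~\ref{chain}\,(ii), $E'$ is a $(-2)$-curve. It becomes a
$(-1)$-curve when the bridge is contracted, so it is an end of its chain.
The $s$ curves meet no other $(-1)$-curve, and
Lemma~\ref{chain}\,(iii) gives the bound on $\alpha(E)$. The fiber is
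still reducible after the contraction, so $E^2+s+1<0$.
\end{proof}

The following description is essentially contained in \cite[\S5]{P2},
where the restrictions on bridges are found by a case analysis.

\begin{proposition}
\label{spine}
The $T$-conic bundles which are not Du Val are exactly the surfaces
obtained as follows. Take $T$-chains $\Sigma_1,\dots,\Sigma_p$ with
$a_1/n_1<\dots<a_p/n_p$ and put
$$
\Sigma=[\Sigma_1,1,\Sigma_2,1,\dots,1,\Sigma_p]=[b_1,\dots,b_N].
$$
Take a smooth ruled surface $\bar Y\to\Gamma$ whose reduced central fiber
is a chain $\bar\Sigma=[k_1,\dots,k_N]$ with $k_j\le b_j$. For each $j$,
blow up $b_j-k_j$ times a point of the proper transform of the $j$-th
component, away from the nodes of $\bar\Sigma$. Then contract the chains
$\Sigma_i$ and the new $(-2)$-curves.
\end{proposition}
\begin{proof}
Take a bridge as in Lemma~\ref{bridge}\,(ii) and put $b=-E^2$. Suppose
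that $E$ is not an end of its chain. After the contraction it has at
least three neighbors, so $b-(s+1)\ge2$. Then $(b-1)\alpha(E)>1$,
contrary to Lemma~\ref{chain}\,(i).

Suppose that two bridges meet the same curve. It is not a $(-2)$-curve,
so it plays the role of $E$ for both, with numbers $s$ and $s'$. Perform
both contractions. The chain of $E$ is not $[4]$, since
$4-(s+1)-(s'+1)\le0$. So $E$ has a third neighbor and $b\ge s+s'+4$. Then
$b\,\alpha(E)>2$, a contradiction.

Thus the $T$-chains and the bridges form a single chain $\Sigma$, and
contracting the tails gives $\bar Y$. The degree of $-K_Y$ is
$a_{i+1}/n_{i+1}-a_i/n_i$ on the $i$-th bridge, and it is $\alpha(E)$ on
a tail attached to $E$. This gives both the inequalities and the converse.
\end{proof}

\begin{example}
\label{star}
Let $(b_1,b_2,b_3)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, in any order.
Blow up a general point on the middle curve of a fiber $[2,1,2]$. This
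curve becomes a $(-2)$-curve $E_0$ with three neighbors $E_1,E_2,E_3$.
Blow up points of $E_i\setminus E_0$ until $E_i^2=-b_i$. Then contract
$E_0,\dots,E_3$ and the other $(-2)$-curves. Here $\alpha(E_0)=0$ and
$\alpha(E_i)=1/b_i$. So we get an lc surface with ample $-K$ and a point
of index $3$, $4$ or $6$, respectively. Its central fiber is reducible.
\end{example}

\begin{corollary}
\label{star2}
If a normal surface $Y$ as in \ref{not1} has a point with the graph
$E_0,\dots,E_3$ above, then $Y$ is given by Example~\ref{star}.
\end{corollary}
\begin{proof}
The other points are klt by connectedness, hence of class $T$. The
inequalities of Lemma~\ref{bridge}\,(ii) show that no bridge meets any
$E_i$. No tail meets $E_0$, since $\alpha(E_0)=0$. After contracting the
tails we get a fiber with $E_0^2=-2$ and $E_i^2=-k_i$. Thus
$\sum1/k_i=2$, and the $k_i$ are $1,2,2$.
\end{proof}

\begin{theorem}
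\label{surface}
Let a finite abelian group $G$ act on $g\colon Y\to\Gamma$ as in
\ref{not1}. Assume that no point of $Y$ is a log canonical center.
\begin{enumerate}
\item[(i)] $K_Y$ has an invariant $2$-complement.
\item[(ii)] If $Y$ is normal and $2K_Y$ is not Cartier, then $K_Y$ has an
invariant $1$-complement.
\end{enumerate}
\end{theorem}
\begin{proof}
If $Y$ is normal, it is a $T$-conic bundle by Lemma~\ref{local}. The Du
Val ones are listed in \cite[1.3]{P1}: either the fiber of $\widetilde Y$
is a chain, or $C$ supports a double line through a single singular point
of type $A_3$ or $D_k$. So there are three cases.

\smallskip\noindent
{\sl Case 1: a double line through a point $P$ of type $A_3$ or $D_k$.}
The crepant pull-back of $K_Y+C$ has coefficient $1/2$ on two end curves
and $1$ on all the others. So $K_Y+C$ is lc, $P$ is a log canonical
center, and $2(K_Y+C)$ is Cartier. A local generator has a non-zero
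double residue at the point where the proper transform of $C$ meets the
exceptional locus. This residue is $G$-invariant. Now
Lemma~\ref{point} gives an invariant $2$-complement of $K_Y+C$, hence of
$K_Y$.

\smallskip\noindent
{\sl Case 2: any other normal surface.}
Let $\pi\colon\widetilde Y\to\bar Y$ be the contraction of all tails, if
there are any. It is equivariant. The reduced fiber $\bar\Sigma$ is a
chain, and its proper transform satisfies
$K_{\widetilde Y}+\Sigma=\pi^*(K_{\bar Y}+\bar\Sigma)$. So a complement
of $K_{\bar Y}+\bar\Sigma$ gives one of $K_Y$. The divisor
$L=-(K_{\bar Y}+\bar\Sigma)$ is nef and big. By vanishing and averaging,
invariant sections of $\omega_{\bar\Sigma}^{-n}$ lift to invariant
sections of $nL$. By inversion of adjunction it is enough to find such a
section which is non-zero at the nodes and has zeros of order at most $n$.

If $\bar\Sigma=\PP^1$, the abelian group $G$ preserves a pair of points
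$z=0,\infty$, and we take $(z\partial_z)^2$. Otherwise
$\omega_{\bar\Sigma}^{-1}$ has degree $1$ on the ends and $0$ on the other
components. It has a section $\sigma$ whose dual form has, at every node,
residue $1$ on the left branch and $-1$ on the right one. An element of
$G$ keeps these residues or, if it reverses the chain, changes their
signs. So the average of $\sigma^2$ works. If no element reverses the
chain, the average of $\sigma$ works too.

To prove (ii), let $Y$ be not Du Val. If $\Sigma$ is irreducible, it is
$[4]$ and $2K_Y$ is Cartier. Suppose that $G$ reverses $\Sigma$. The two
neighbors of a bridge have different self-intersections, so the center of
symmetry lies in a $T$-chain. This chain has $a/n=1/2$, so it is $[4]$ or
$[3,2,\dots,2,3]$. If $p>1$, then it meets two bridges, at distinct
curves, and each bridge is followed by a $(-2)$-curve. Contracting these
four curves gives $[1,2,\dots,2,1]$ as a proper part of a fiber, which is
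impossible. So $p=1$, and again $2K_Y$ is Cartier.

\smallskip\noindent
{\sl Case 3: $Y$ is not normal.}
Let $Y^\nu$ be the normalization, $D$ the conductor and $\tau$ the gluing
involution of $D$. The pair $(Y^\nu,D)$ is plt. By connectedness, every
component of $Y^\nu$ contains exactly one component of $D$, which is a
disc or $\PP^1$. Since $Y$ is connected, either $D=D_1$ is irreducible or
$\tau$ exchanges its two components $D_1$, $D_2$. The group generated by
$G$ and $\tau$ on $D$ is abelian and preserves $\Diff_D(0)$.

We claim that for $D_1=\PP^1$ the different has at most two points on
$D_1$. It has at most three, because its degree is less than $2$ and its
coefficients are at least $1/2$. If $D=D_1$ and there are three, then
$\tau$ fixes one of them. By Lemma~\ref{local} this point lies over a
pinch point. There $Y^\nu$ is smooth and the different vanishes, a
contradiction. If $D\ne D_1$, the two components of $Y$ meet only inside
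$C$. The fibers are connected, so these components lie over different
branches of $\Gamma$. As $g$ is open, both contain $C$. Thus $D_1$ is a
whole reduced fiber. On the minimal resolution it is a smooth fiber or
the only $(-1)$-curve, so it has at most two neighbors. The claim follows.

Hence we can choose a coordinate $z$ on $D_1$ such that the different is
supported in $\{0,\infty\}$ and $(z\partial_z)^2$ is invariant under the
stabilizer of $D_1$. For a disc we take a linearizing coordinate. This
gives a $2$-complement of $K_D+\Diff_D(0)$ invariant under $G$ and $\tau$.
Since $H^1(-2(K_{Y^\nu}+D)-D)=0$, it lifts to a $G$-invariant section of
$-2(K_{Y^\nu}+D)$, with divisor $B$.

The divisor $K_{Y^\nu}+D+\frac12B$ is lc near $D$ by inversion of
adjunction. It is lc elsewhere as well: otherwise
$K_{Y^\nu}+D+\frac c2B$ would have a disconnected non-klt locus on a
component of $Y^\nu$ for $c<1$ close to $1$. Finally, the section
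descends to $Y$ because its residue is $\tau$-invariant \cite[5.8]{Ko}.
\end{proof}

Proposition~\ref{spine} does not tell which collections of $T$-chains
admit a fiber $\bar\Sigma$. We now give a procedure which generates all
$T$-conic bundles that are not Du Val.

\subsection{Construction}
\label{polygons}
Let $\Pi\subset\{y\ge0\}$ be a convex lattice polygon with primitive
vertices which has the segment from $(-1,0)$ to $(1,0)$ as a side. We
call this side the {\it base}, and the other sides {\it edges}. Polygons
are taken up to the maps $(x,y)\mapsto(\pm x+cy,y)$, $c\in\ZZ$. The cones
over the edges define a toric contraction $Y_\Pi\to\CC$ with ample $-K$,
and all such contractions arise in this way. An edge of lattice length
$\ell$ at lattice distance $n$ from the origin gives a point of index
$n$. This point is smooth or of class $T$ if and only if $n\mid\ell$. If
that holds for all edges, we call $\Pi$ a {\it $T$-polygon}.

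Fix an edge $e$ of a $T$-polygon. Let $w$ be the primitive linear form
which attains its maximum $n$ on $e$, and put $n'=-\min_\Pi w$. In
lattice coordinates $(\xi,w)$ write
$$
\Pi=\{\varphi_-(w)\le\xi\le\varphi_+(w),\ -n'\le w\le n\}.
$$
If $e$ is not horizontal, choose the sign of $\xi$ so that the base lies
on the graph of $\varphi_-$. Now replace $\varphi_+(w)$ by
$\varphi_+(w)-w$. The base is unchanged, and the graph of $\varphi_+$ is
moved by a linear unimodular map. The edge $e$ becomes shorter by $n$, and
the face $w=-n'$ becomes longer by $n'$. So the result is a $T$-polygon,
and the lattice perimeter changes by $n'-n$.

If $e$ is not horizontal, this is a {\it mutation} in the sense of
\cite{ACGK}, and its inverse is a mutation too. If $e$ is horizontal,
then $w=y$ and $n'=0$. The inverse operation
$\varphi_+\mapsto\varphi_++y$ applies to every $T$-polygon, and we call
it {\it insertion}.

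\begin{theorem}
\label{class}
\begin{enumerate}
\item[(i)] Every $T$-polygon is obtained from the triangle with apex
$(0,1)$ by mutations and insertions, none of which decreases the perimeter.
\item[(ii)] For every $T$-conic bundle $Y$ which is not Du Val there is a
$\QQ$-Gorenstein family $\YYY\to\Gamma\times\CC_\lambda$ with
$\YYY_\lambda\simeq Y$ for $\lambda\ne0$ and $\YYY_0\simeq Y_\Pi$, where
$\Pi$ is a $T$-polygon. Conversely, a small $\QQ$-Gorenstein deformation
of such a contraction $Y_\Pi\to\CC$ is a $T$-conic bundle along each fiber.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We use induction on the perimeter. If $\Pi$ has a horizontal edge, it
is obtained by an insertion. Otherwise it has a top vertex $(a,m)$. Put
$$
h_+(s)=\max_\Pi(x-sy),\qquad h_-(s)=\max_\Pi(sy-x).
$$
The first function is non-increasing and the second is non-decreasing.
The two edges at the top lie on lines $x-sy=h_+(s)$ and $ty-x=h_-(t)$,
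with $s<t$. For their mutations the ratio $n'/n$ equals $h_-(s)/h_+(s)$
and $h_+(t)/h_-(t)$, respectively. If neither decreases the perimeter, then
$$
h_+(s)\le h_-(s)\le h_-(t)\le h_+(t)\le h_+(s),
$$
so these numbers are equal. The equality $h_+(s)=h_+(t)$ forces the
maximum $h_+(t)$ to be attained on the base. So they all equal $1$, and
$\Pi$ is a triangle.

For a $T$-triangle, $m$ divides $(a-1)^2$ and $(a+1)^2$, hence $m\mid4$.
Thus we may take the apex to be $(0,1)$, $(1,2)$ or $(3,4)$. In the second
case one mutation of the left edge gives the upper vertices $(0,1)$,
$(2,1)$. In the third case two such mutations give $(1,2)$, $(3,2)$. These
mutations keep the perimeter and produce a horizontal edge, so the
induction goes on.

(ii) The converse holds because ampleness and class $T$ are preserved by
small $\QQ$-Gorenstein deformations. For the direct statement we
degenerate $Y$ along a log canonical place of a complement, a method
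familiar from K-stability \cite{BLX}. By Proposition~\ref{spine} we may
assume that $Y$ is algebraic and that $\Gamma$ is a small affine
neighborhood of $0\in\CC$.

The ends of $\Sigma=E_1+\dots+E_N$ have multiplicity one in the fiber.
Take sections $D_1$ and $D_2$ through general points of $E_1$ and $E_N$.
Then $K_{\widetilde Y}+\Sigma+D_1+D_2\sim0$. For
$0<c_1\ll\dots\ll c_N\ll c$ the divisor $A=\sum c_jE_j+cD_2$ is nef,
hence semiample. Let $A'\sim_\QQ A$ be general and let $\Theta$ be the
image on $Y$ of $\Sigma+D_1+D_2+\ep(A'-A)$. Then $K_Y+\Theta\sim_\QQ0$ is
plt and $\lfloor\Theta\rfloor=D_1$. Put
$$
\YYY=\operatorname{Proj}\bigoplus_{i\ge0}\bigoplus_{j\in\ZZ}
H^0\bigl(-iK_Y-\max(j,0)D_1\bigr)\lambda^{-j}.
$$
The algebra is finitely generated by \cite[1.3.2]{BCHM}. It is the Rees
algebra of a valuation, so $\YYY$ is normal and $\YYY_0$ is integral. Off
the principal divisor $\YYY_0$ the family is trivial and its polarization
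is anticanonical. Hence $-K_\YYY$ is $\QQ$-Cartier and ample. Over
$\Gamma\setminus\{o\}$, $\YYY$ is the $\PP^1$-bundle obtained from
$Y\times\CC$ by the elementary transformation along $D_1\times0$.

Thus $\YYY_0$ is a log canonical place of the pair
$(Y\times\CC,\Theta\times\CC+Y\times0)$. This pair is therefore crepant
birational to $(\YYY,\bar\Theta+\YYY_0)$, where $\bar\Theta$ is the
closure of $\Theta\times\CC^*$. It is lc, and all its log canonical places
dominate $\Gamma$. The same then holds for $(\YYY,\YYY_0)$, which is log
smooth over $\Gamma\setminus\{o\}$. So $(\YYY,\YYY_0)$ is plt, and
$\YYY_0$ is klt with ample $-K$.

The group $\CC^*$ acts non-trivially on the fibers of $\YYY_0\to\Gamma$.
The minimal resolution of $\YYY_0$ is obtained from $\PP^1\times\Gamma$,
with the standard action, by blowing up fixed points. So it is toric, and
$\YYY_0\simeq Y_\Pi$ as germs for some polygon $\Pi$.

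It remains to see that $\Pi$ is a $T$-polygon. At the point given by an
edge, the index one cover is $xy=z^\ell$, and $\ZZ_n$ acts faithfully on
$z$. If $n\nmid\ell$, the equation is not invariant, so the origin stays
on every fiber of the equivariant deformation induced by $\YYY$. Then $Y$
has a point of index $n>1$ whose cover is given in $\CC^3$ by a
non-invariant equation. But for a point of class $T$ this cover is a
singular hypersurface with an invariant equation, a contradiction.
\end{proof}

\begin{corollary}
\label{many}
The number of non-Du Val points of a $T$-conic bundle is unbounded, and so
are their indices.
\end{corollary}
The statement about indices is also in \cite{P2}.
\begin{proof}
Let $\Pi$ have a top vertex of height $m\ge2$ and $p$ edges with $n\ge2$.
An example is the triangle with apex $(3,4)$. Make $j\gg0$ insertions,
which create a horizontal edge with $n=m$. Then mutate the edge $e$
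adjacent to it on the right. The minimum of $w$ is attained only at the
left end of the horizontal edge, and $n'\to\infty$ with $j$. So the
horizontal edge is tilted, an edge at distance $n'$ parallel to $e$
appears, and only $e$ can disappear. The new polygon has a top vertex of
height at least $m$ and at least $p+1$ edges with $n\ge2$.
\end{proof}

\section{Contractions of dimension three and higher}

\subsection{Notation}
\label{not2}
Let $f\colon X\to Z\ni o$ be a contraction with one-dimensional fibers,
where $X$ is klt of dimension $d\ge3$ and $-K_X$ is ample. We assume:
\begin{enumerate}
\item[(a)] $K_X$ is Cartier over the complement of a subset of codimension
at least two in $Z$;
\item[(b)] $R_1,\dots,R_e$ are distinct prime $\QQ$-Cartier divisors
through $o$, and $e\ge d-2$;
\item[(c)] $K_X+S$ is lc, where $S=\sum S_i$ and $S_i=f^{-1}(R_i)_{\red}$.
\end{enumerate}
Condition (a) holds if $X$ is canonical. For $d=3$ condition (b) holds
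for every reduced curve through $o$. Indeed, $Z$ is then
$\QQ$-factorial, being a finite image of a klt hyperplane section of $X$.

By (a), the fiber over a general point of $R_i$ is reduced or is twice an
irreducible curve, because $-K_X$ has degree $2$ on it. So
$f^*R_i=m_iS_i$ with $m_i\le2$. In particular, $S$ is $\QQ$-Cartier and
$K_X+S$ is anti-ample.

\subsection{Construction}
\label{cover}
Let $r_i$ be the Cartier index of $R_i$ and let $h_i$ be an equation of
$r_iR_i$. Adjoin the roots $t_i=h_i^{1/r_im_i}$ to $Z$, and let $Z'$ be a
component of the normalization. Then $Z=Z'/G$ with $G$ abelian. Let
$f'\colon X'\to Z'$ be the normalized base change. The cover $X'\to X$ is
\'etale in codimension one, and the preimage $S'$ of $S$ is the divisor of
$t_1\cdots t_e$. So $X'$ is klt, hence Cohen--Macaulay, and $K_{X'}+S'$ is
lc. By repeated adjunction the zero fiber $Y$ of the map
$$
t=(t_1,\dots,t_{d-3},\ t_{d-2}\cdots t_e)\colon X'\longrightarrow\CC^{d-2}
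$$
is an slc surface with ample $-K_Y$. For $d=3$ we simply have $Y=S'$. The
surface $Y$ is the preimage of a curve $\Gamma\subset Z'$. The map
$Y\to\Gamma$ is open with connected fibers, because so is $f'$.

The variety $X'$ is Gorenstein wherever $Y$ is. So the index one cover of
$X'$ at a point of $Y$ is an equivariant deformation of $Y^\sharp$, and
the two indices agree. By (a), $K_{X'}$ is Cartier along a general fiber of
$t$. This gives $(*)$, so $Y\to\Gamma$ is as in \ref{not1}.

\begin{theorem}
\label{main}
Notation as in \ref{not2} and \ref{cover}.
\begin{enumerate}
\item[(i)] If no point is a log canonical center of $(X,S)$, then $K_X+S$
is $1$- or $2$-complementary.
\item[(ii)] Otherwise there is exactly one such point $P$. The Cartier
index $n$ of $K_X+S$ at $P$ is $1$, $2$, $3$, $4$ or $6$, and it is the
minimal index of a complement of $K_X+S$. If $n\ge3$, then $Y$ is normal,
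and its unique point over $P$ is non-Gorenstein with a simple elliptic
index one cover.
\item[(iii)] If $Y$ is klt, for instance if $d=3$ and $K_X+S$ is plt, then
either $K_X+S$ is $1$-complementary or $2K_{X'}$ is Cartier.
\end{enumerate}
In particular, $K_X+S$ is $1$- or $2$-complementary whenever it is dlt.
\end{theorem}
\begin{proof}
A point is a log canonical center of an lc or slc pair if and only if
adding any positive multiple of a general hyperplane section through it
destroys this property. So adjunction and its inversion show that the
zero-dimensional centers of $Y$ are those of $(X',S')$. These are the
preimages of the zero-dimensional centers of $(X,S)$.

The sheaf $\mathcal L=\omega_{X'}(S')^{[-n]}$ is Cohen--Macaulay
\cite[5.25]{KM}. Hence iterated residue gives an equivariant isomorphism
$\mathcal L|_Y\simeq\omega_Y^{[-n]}$. We have $R^1f'_*\mathcal L=0$. The
kernel of $\mathcal L\to\mathcal L|_Y$ is a quotient of
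$\mathcal L^{\oplus(d-2)}$ and the fibers are curves, so this kernel has no
$R^1f'_*$ either. Thus an invariant $n$-complement of $K_Y$ lifts to an
invariant section of $\mathcal L$. Since $Y$ contains the central fiber,
repeated inversion of adjunction shows that the lift is a complement. It
descends to $X$. Now (i) and (iii) follow from Theorem~\ref{surface}.

In (ii), Lemma~\ref{point} shows that $P$ and its preimage $P'$ are unique
and that an $n$-complement exists. The divisor of any complement avoids
the center $P$, so its index is divisible by $n$.

The index one cover of $(X',P')$ is a Galois cover of $(X,P)$, \'etale in
codimension one. By the residue isomorphism, $n$ is the order of the
character by which its group acts on the fiber of $\omega_{Y^\sharp}$. One
more residue identifies this fiber with $H^0(E,\omega_E)$, where $E$ is the
exceptional curve of the minimal (semi-)resolution of $Y^\sharp$. For a
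cusp or a degenerate cusp, $E$ is a cycle of rational curves and $n\le2$.
Otherwise $E$ is elliptic and $n\in\{1,2,3,4,6\}$.

In the elliptic case $P'$ is an isolated non-klt point of the
normalization of $Y$ with its conductor. By connectedness, the component
through $P'$ contains no conductor, so $Y$ is normal. All exceptional
curves over $Y$ are rational by \ref{graphs}, so $Y\ne Y^\sharp$ at $P'$.

Finally, a zero-dimensional center of a dlt pair is a smooth point, so it
has $n=1$.
\end{proof}

We construct threefolds from surfaces by the method of \cite[\S4]{P2}.

\begin{lemma}
\label{smoothing}
Let $Y\to\Gamma$ be a normal surface as in \ref{not1}. Choose a
one-parameter $\QQ$-Gorenstein smoothing of each singular point. These are
induced by a contraction $X\to\Gamma\times\CC$ as in \ref{not2}, with
canonical $X$ and $S=Y$.
\end{lemma}
\begin{proof}
Compactify $Y$ to a ruled surface over $\PP^1$ with no other singular
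fibers. On a general fiber $F$ we have $T_Y|_F=\OOO(2)\oplus\OOO$ and
$\omega_Y|_F=\OOO(-2)$. Hence
$H^2(T_Y)^*=\operatorname{Hom}(T_Y,\omega_Y)=0$, and the local smoothings
extend to a global one $X$ \cite[6.4]{W}. Since
$H^2(\OOO_Y)=H^1(\OOO_Y(F))=0$, the pencil $|F|$ extends too. Near the
central fiber $-K_X$ is ample, and $K_X+Y$ is lc by inversion of
adjunction. As $Y$ is Cartier and $X\setminus Y$ is smooth, $X$ is
canonical.
\end{proof}

If $Y$ is a $T$-conic bundle, this $X$ is terminal and $K_X+S$ is plt.
Conversely, a plt Cartier boundary is a $T$-conic bundle. So
Theorem~\ref{class} and the Du Val list \cite[1.3]{P1} describe all plt
boundaries of Mori conic bundles over a smooth base. By
Corollary~\ref{many}, such a bundle can have arbitrarily many
non-Gorenstein points on one fiber.

For terminal threefolds the exceptions in Theorem~\ref{main}\,(ii) can be
made more precise.

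\begin{theorem}
\label{terminal}
In \ref{not2} let $X$ be a terminal threefold. Suppose that the minimal
index $n$ of a complement of $K_X+S$ is at least $3$.
\begin{enumerate}
\item[(i)] If $Z$ is smooth, then $S$ is a surface from Example~\ref{star},
of type $(3,3,3)$ with $n=3$ or of type $(2,4,4)$ with $n=4$. All these
surfaces occur.
\item[(ii)] If $Z$ is singular, then $n=4$.
\end{enumerate}
In particular $n\ne6$, and $n\ne3$ if the central fiber is irreducible.
\end{theorem}
\begin{proof}
We are in case (ii) of Theorem~\ref{main}. All $m_i$ equal $1$, since $X$
is smooth over $Z\setminus\{o\}$.

(i) Here $S=Y$ is Cartier, and $X$ is a $\QQ$-Gorenstein smoothing of the
strictly lc point $(S,P)$ of index $n$. By the classification of such
points \cite[\S1]{P3}, its graph consists of a $(-b)$-curve and three
neighbors. Their weights are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ for $n=3$,
$4$ or $6$. So its index one cover is simple elliptic of degree $n(b-1)$.
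This cover lies in a cDV point, so its embedding dimension, and hence its
degree, is at most $4$. Thus $b=2$ and $n\le4$, and Corollary~\ref{star2}
applies.

These two singularities are quasi-homogeneous, so they are determined by
their graphs. They are the following Cartier divisors on terminal points:
\begin{gather*}
\{x^3+y^3+z^3=0\}\subset\CC^3/\ZZ_3(1,1,2),\\
\{t^2+xz=0\}\subset\{x^2+y^2+z^2+t^3=0\}/\ZZ_4(1,1,3,2).
\end{gather*}
The other singular points of $S$ are Du Val, so Lemma~\ref{smoothing} gives
a terminal $X$.

(ii) We use the classification \cite[Theorems 1.2, 1.3]{MP2}. The base is
of type $A_{r-1}$. Either all singular points of $X$ are cyclic quotients
of order $r$, or all their indices are powers of $2$.

Since $Y$ is normal and $R^1f'_*\OOO_{X'}=0$, the Cartier divisor
$\Gamma\subset Z'$ is smooth. So $Z'$ is smooth and $|G|=r$. The point
$P'$ is fixed by $G$ and is not Gorenstein. Hence $(X,P)$ has a connected
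cover of degree greater than $r$ which is \'etale in codimension one. This
excludes the first alternative. In the second one, $n$ divides the index
of $(X,P)$ \cite[5.2]{Ka}, so $n=4$.
\end{proof}

The following examples complete the table in the Introduction and show
that the hypotheses of Theorem~\ref{main} are needed.

\begin{example}
Define $X'\subset\PP(1,1,1,2)_{x,y,z,w}\times\CC^2_{u,v}$ by
$$
uw=x^2-y^2+v^2z^2,\qquad vw=z^2+uxy.
$$
Let $X$ be its quotient by $(x,y,z,w;u,v)\mapsto(x,-y,z,-w;-u,-v)$. The
central fiber of $X'$ has two components, which are exchanged. They meet
at $(0:0:0:1)$, and $X'$ is smooth elsewhere. So $X\to\CC^2/\ZZ_2$ is a
Mori conic bundle with irreducible central fiber (of type
$(\mathrm{IA}^\vee)$ in \cite{MP1}). Its only singular point is
$\CC^3_{x,y,z}/\ZZ_4(1,3,1)$, where $u$ and $v$ have weight $2$.

The boundary $\{v=0\}$ is given there by $z^2+xy(x^2-y^2)=0$ and is smooth
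elsewhere. So $K_X+S$ is lc and the point is a log canonical center. The
form $dx\wedge dy\wedge dz/v$ has weight $3$. Thus the minimal index is $4$.

The boundary $\{u=0\}$ is given there by $x^2-y^2+z^6=0$ and is Du Val
elsewhere. So $K_X+S$ is plt. A $1$-complement would be given locally by a
function of weight $3$, which lies in $(y)+(x,y,z)^3$. The weighted blow-up
$(3,3,1)$ would then have log discrepancy at most $7-6-3<0$. Thus the
minimal index is $2$.
\end{example}

\begin{example}
The point of type $(2,3,6)$ in Example~\ref{star} has a $\QQ$-Gorenstein
smoothing \cite[\S1]{P3}. Lemma~\ref{smoothing} gives a canonical
threefold with minimal index $6$.

Next, let $Y$ be a klt surface of type $E_6^*$ from \cite[1.10]{P1}. Then
$(Y\times\CC,Y\times0)$ is plt and has no $2$-complement. So condition (a)
of \ref{not2} cannot be dropped.
\end{example}

\begin{example}
\label{unbounded}
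Let $Y$ be a $T$-conic bundle with a point of index $m$, which can be
arbitrarily large by Corollary~\ref{many}. We construct a terminal conic
bundle over a smooth base, with a plt boundary $S$, such that $K_X+S$ has
no $n$-complement for $n<m$.

Let $X_0\to\CC^2_{u,v}$ be a smoothing of $Y=\{v=0\}$ as in
Lemma~\ref{smoothing}. Choose $u$ general, so that $\{u=0\}$ is smooth off
the central fiber. Take $c>0$ with $(Y,c\operatorname{div}u)$ klt and take
$N$ with $c>1/(N+1)$. Put $h=z_1^{N+1}+\dots+z_N^{N+1}$ and
$$
X=\{u=h\}\subset X_0\times\CC^N,\qquad Z=\CC^{N+1}_{z,v},\qquad S=\{v=0\}.
$$
Then $X\to Z$ has one-dimensional fibers and $-K_X$ is ample.

The variety $S$ is the divisor $\{u=h\}$ in $W=Y\times\CC^N$. The product
pair $(W,c\operatorname{div}u+(1-c)\operatorname{div}h)$ is klt. So every
divisor $F$ over $W$ has log discrepancy greater than
$\min(\ord_Fu,\ord_Fh)$. By Bertini's theorem, a general member of the
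pencil $u=\lambda h$ is a plt boundary on $W$. Rescaling $z$ shows that $S$
is one too. Hence $S$ is klt and $K_X+S$ is plt. Since $S$ is Cartier and
$X\setminus S$ is smooth, $X$ is terminal.

An $n$-complement of $K_X+S$ restricts to $S$. By vanishing and inversion
of adjunction it then extends to an $n$-complement of $K_W+S$, with
divisor $B$. Over the point of index $m$ there is a toric divisor $E$ with
log discrepancy $1/m$, because the corresponding cone contains a lattice
point at height one. Put $\mu=\ord_Eu$. The log discrepancy of
$E\times\CC^N$ for $(W,\frac1nB)$ lies in $\frac1n\ZZ$ and is at most
$1/m$. So it is non-positive if $n<m$. Consider the monomial valuation with
weight $N+1$ on $E\times\CC^N$ and weight $\mu$ on the blow-up of
$\{z=0\}$. Its log discrepancy for $(W,S+\frac1nB)$ is at most
$\mu N-\mu(N+1)<0$, a contradiction.
\end{example}

\subsection{Final remark}
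For a Mori conic bundle the assumption $S=f^{-1}(R)$ can be removed. Let
$S\ne0$ be any reduced divisor with $K_X+S$ lc and anti-ample. Then
$S\cdot\ell\le0$ for every line $\ell$ in a singular fiber over
$Z\setminus\{o\}$. If $f(S)$ is a curve, this forces $S=f^{-1}(f(S))$. We
claim that $K_X+S$ is $1$- or $2$-complementary if $f(S)=Z$.

In that case $S$ has degree one on the fibers, so $f$ is smooth over
$Z\setminus\{o\}$. Write $Z=Z'/G$ with $Z'$ smooth and $G$ cyclic
\cite{MP1}, and let $(X',S')$ be the base change. The reflexive hull of
$f'_*\OOO(S')$ is free of rank two. Its projectivization agrees with $X'$
in codimension one, and both have ample $-K$. So
$X'\simeq\PP^1\times Z'$. The surface $S'$ is Gorenstein and slc, and its
normal points are rational.

If $(X,S)$ has a zero-dimensional center, its index is therefore at most
$2$, as in the proof of Theorem~\ref{main}, and Lemma~\ref{point} applies.
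Otherwise, by vanishing and inversion of adjunction, it is enough to find
an invariant $2$-complement on $S'$. If $S'$ is not normal, the different
on its conductor is zero, and Case~3 of Theorem~\ref{surface} applies
without the claim about the different. If $S'$ is normal, it is given by
$ax+by=0$, where $a,b\in\OOO_{Z'}$ do not both vanish to order two. In
suitable semi-invariant coordinates this equation becomes $y=0$ or
$uy+v^kx=0$. Then $S'$ is toric, $G$ acts through the torus, and the toric
boundary gives an invariant $1$-complement.

Thus every non-zero reduced boundary on a Mori conic bundle with lc and
anti-ample $K_X+S$ has a complement of index at most $4$, and this bound
is sharp.

\begin{thebibliography}{BCHM}
\bibitem[ACGK]{ACGK} M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk,
{\it Minkowski polynomials and mutations}, SIGMA {\bf8} (2012), 094.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
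{\it Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. {\bf23} (2010).
\bibitem[BLX]{BLX} H. Blum, Y. Liu, C. Xu, {\it Openness of
K-semistability for Fano varieties}, Duke Math. J. {\bf171} (2022).
\bibitem[FFMP]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga, J. Peng,
{\it Complements and coregularity of Fano varieties}, arXiv:2211.09187.
\bibitem[Fu]{Fu} O. Fujino, {\it Log canonical inversion of adjunction},
Proc. Japan Acad. Ser. A {\bf100} (2024).
\bibitem[H]{H} P. Hacking, {\it Compact moduli of plane curves},
Duke Math. J. {\bf124} (2004).
\bibitem[HP]{HP} P. Hacking, Yu. Prokhorov, {\it Smoothable del Pezzo
surfaces with quotient singularities}, Compos. Math. {\bf146} (2010).
\bibitem[KNP]{KNP} A. Kasprzyk, B. Nill, T. Prince, {\it Minimality and
mutation-equivalence of polygons}, Forum Math. Sigma {\bf5} (2017).
\bibitem[Kk]{Kk} M. Kawakita, {\it Inversion of adjunction on log
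canonicity}, Invent. Math. {\bf167} (2007).
\bibitem[Ka]{Ka} Y. Kawamata, {\it Crepant blowing-up of $3$-dimensional
canonical singularities and its application to degenerations of surfaces},
Ann. of Math. {\bf127} (1988).
\bibitem[Ko]{Ko} J. Koll\'ar, {\it Singularities of the minimal model
program}, Cambridge Univ. Press, 2013.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KSB]{KSB} J. Koll\'ar, N. Shepherd-Barron, {\it Threefolds and
deformations of surface singularities}, Invent. Math. {\bf91} (1988).
\bibitem[MP1]{MP1} S. Mori, Yu. Prokhorov, {\it On $\QQ$-conic bundles},
Publ. RIMS {\bf44} (2008), arXiv:math/0603736.
\bibitem[MP2]{MP2} S. Mori, Yu. Prokhorov, {\it On $\QQ$-conic bundles,
II}, Publ. RIMS {\bf44} (2008), arXiv:0710.0792.
\bibitem[Orb]{Orb} {\it Orbifold degenerations of del Pezzo surfaces},
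arXiv:2612.40795.
\bibitem[P1]{P1} Yu. Prokhorov, {\it Mori conic bundles with a reduced log
terminal boundary}, arXiv:math/9802120.
\bibitem[P2]{P2} Yu. Prokhorov, {\it On semistable Mori contractions},
Izv. Math. {\bf68} (2004), arXiv:math/0305190.
\bibitem[P3]{P3} Yu. Prokhorov, {\it Log canonical degenerations of del
Pezzo surfaces in $\QQ$-Gorenstein families}, Kyoto J. Math. {\bf59}
(2019), arXiv:1703.10229.
\bibitem[Sh]{Sh} V. V. Shokurov, {\it Complements on surfaces},
arXiv:alg-geom/9711024.
\bibitem[UZ]{UZ} G. Urz\'ua, J. P. Z\'u\~niga, {\it Wahl singularities in
degenerations of del Pezzo surfaces}, arXiv:2504.19929.
\bibitem[W]{W} J. Wahl, {\it Smoothings of normal surface singularities},
Topology {\bf20} (1981).
\bibitem[Z]{Z} J. P. Z\'u\~niga, {\it Orbifold degenerations of Hirzebruch
surfaces}, arXiv:2608.27652.
\end{thebibliography}

\end{document}
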